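\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\EW}{EW}
\DeclareMathOperator{\Eigmin}{Eigmin}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}

\begin{document}
\title{The Sparsity Threshold for Inference in High Dimensional Linear GMM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how sparse a linear model with many endogenous regressors must be for Gaussian root-$n$ inference on a coefficient to be possible. Let there be $p$ regressors, $q$ instruments and $s_0$ non-zero coefficients, with $q\ge p\ge n^{1+\eta}$. Suppose that every combination of $k\le n/\ln q$ regressors is predicted by some combination of $k$ instruments. We show that uniformly valid inference is possible if and only if $s_0\sqrt{\ln p\ln q}=o(\sqrt n)$. No sparsity is imposed on the first stage, on the inverse of the Jacobian or on the orthogonalized instrument. The regressors and instruments need only four moments, and the errors may be heteroskedastic. More generally, we obtain the minimax length of a confidence interval when instrument relevance is only assumed up to a given order, and we give conditions under which our estimator is at least as precise as optimally weighted GMM.

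\medskip
\noindent\textit{Keywords:} GMM, Desparsification, Uniform inference, Many endogenous regressors, Minimax rates.
\end{abstract}

\section{Introduction}

Instrumental variable models often contain more regressors and moment conditions than observations. Penalized GMM can estimate them if few coefficients are non-zero. To test a hypothesis about one coefficient, one must also remove the penalization bias. This takes an \emph{orthogonalized instrument}: a combination of instruments that is correlated with the regressor of interest and nearly uncorrelated with all other regressors.

\cite{ck} build it from a CLIME estimate of the inverse $\Gamma$ of the GMM Hessian. Their main result, Theorem 2, gives asymptotic normality if $m_\Gamma s_0^2\ln q=o(\sqrt n)$, where $m_\Gamma$ bounds the $\ell_1$-norms of the rows of $\Gamma$. These rows must also be approximately sparse, and the instruments must have more than twelve moments. \cite{glt}, \cite{bcchk} and \cite{bms} also assume exact or approximate sparsity of an inverse matrix. \cite{gr} give identification robust confidence sets, as well as bias corrected bands based on a regularized estimate of a left inverse of the Jacobian.

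The closest result that we know of is due to \cite{bhn}. They reach $s_0\ln(pqn)=o(\sqrt n)$, provided that the orthogonalized instrument also has $o(\sqrt n/\ln(pqn))$ non-zero entries and $\ln(pqn)=o(n^{1/3})$. We are not aware of matching lower bounds specific to this problem.

More is known for regression models. There the desparsified Lasso of \cite{zz} and \cite{vdg} was freed from sparsity of the precision matrix by \cite{jm}, and \cite{cg} found the minimax interval length $n^{-1/2}+s_0\ln p/n$. See \cite{bcnz} for approximately sparse regressions. The argument of \cite{jm} conditions on the regressors, which is not possible when they are endogenous. It fails even for linear projections, for which the recent results of \cite{lt} and \cite{vo} still require a sparse row of the precision matrix.

This paper shows that sparsity of the orthogonalized instrument can be dispensed with, and finds exactly how much instrument relevance is needed in its place. Suppose that every combination of $k$ regressors is predicted by a combination of $\ell$ instruments. Suppose also that orthogonality can be achieved up to an error $\epsilon$ by an instrument whose coefficients have $\ell_1$-norm $O(\sqrt\ell)$. The second condition is automatic for $\epsilon$ of order $k^{-1/2}$. We prove that the minimax length of a confidence interval has order
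\[
\frac1{\sqrt n}+s_0\sqrt{\frac{\ln p}{n}}\left(\epsilon+\sqrt{\frac{\ell\ln q}{kn}}\right).
\]
For $\ell\ln q=o(n)$, Gaussian root-$n$ inference is possible if and only if the second term is $o(n^{-1/2})$. If $\ell\ln q$ exceeds a large multiple of $n$, no estimator is uniformly consistent. The lower bounds require $p$ and $q$ to be large, as made precise in Theorem \ref{t:low}.

Our instrument is built sequentially, in the spirit of the approachability theorem of \cite{bl}. Each step locates a direction in which the current instrument is not orthogonal and corrects it. We use stochastic mirror descent \citep{njls}, truncation as in \cite{cat}, and medians of means \citep{lm}. Sequential debiasing weights were introduced by \cite{dmst} for adaptively collected data. \cite{dlms} and \cite{cnss} use no-regret algorithms to compute minimax IV estimators and Riesz representers. What is new here is the separate treatment of diffuse and concentrated directions, which produces the factor $k^{-1/2}$ above. The lower bounds apply the mixture method of \cite{rszz} and \cite{cg} to a design with a hidden instrument.

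Section \ref{s:model} states the model. Section \ref{s:ass} gives the assumptions and a first step estimator, and Section \ref{s:desp} constructs the instrument. The main results are in Section \ref{s:inf}. Section \ref{s:tune} treats tuning and computation. Proofs are in the Appendix.

\section{Notation and model}\label{s:model}

\subsection{Notation}
For a vector $x$, $\|x\|_0$ counts its non-zero entries, and $x$ is $m$-sparse if $\|x\|_0\le m$. We write
\[
|x|_m=\max(\|x\|_2,\|x\|_1/\sqrt m).
\]
The $j$th basis vector is $e_j$. For a random variable, $\|W\|_{L_r}=(E|W|^r)^{1/r}$. The truncation $T_L(x)=\max(-L,\min(x,L))$ acts on vectors entry by entry. For a set $I$ of observations and an odd $M$, form $M$ disjoint blocks of size $\lfloor|I|/M\rfloor$. Then $\med_{I,M}[f]$ is the median of the block averages of $f$, again entry by entry.

Let $\bar p=\max(p,n)$ and $\bar q=\max(q,p,n)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the constants $K,\kappa,r,B$ introduced below. They may differ between occurrences.

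\subsection{The model}
We observe $n$ independent copies $(Y_i,X_i,Z_i)$ of $(Y,X,Z)\in\R\times\R^p\times\R^q$, where
\begin{equation}\label{model}
Y=X'\beta_0+u,\qquad EZu=0,\qquad \|\beta_0\|_0\le s_0,
\end{equation}
and $s_0\ge1$. The target is $\beta_{0j}$ for a given $j$. Define
\[
G=EZX',\qquad \Omega=EZZ'u^2,\qquad V(\gamma)=\gamma'\Omega\gamma .
\]
We set aside disjoint subsamples $I_0,\dots,I_5$ of size $N\le n/7$ and call the remaining observations $J$. The subsamples $I_4$ and $I_5$ are used only in Section \ref{s:tune}.

\section{Assumptions and oracle inequalities}\label{s:ass}

Fix constants $K\ge1$, $0<\kappa\le1$, $r>4$ and $B\ge1/\kappa$. The integers $k$ and $\ell$ may depend on $n$, and throughout
\[
2s_0\le k\le\ell .
\]
Let $\cA=\{a\in\R^q:\|a\|_0\le\ell,\ \|a\|_2\le1\}$.

\begin{assum}\label{a1}
(i) $\|X'\delta\|_{L_4}\le K\|\delta\|_2$ for $k$-sparse $\delta$, $\|Z'a\|_{L_4}\le K$ for $a\in\cA$, and $\|u\|_{L_r}\le K$.

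(ii) $V(\gamma)\ge\kappa E(Z'\gamma)^2$ for all $\gamma\in\R^q$.
\end{assum}

\begin{assum}\label{a2}
$\max_{a\in\cA}a'G\delta\ge\kappa\|\delta\|_2$ for every $k$-sparse $\delta\in\R^p$.
\end{assum}

Assumption \ref{a1} places no condition on maxima of the data. Its part (ii) holds if $E[u^2|Z]\ge\kappa$, and is used only to keep the standard error away from zero.

Assumption \ref{a2} is the relevance condition. The instruments that predict $X'\delta$ are unknown and may change with $\delta$. The assumption holds with $\ell=k$ if the sparse singular values of order $k$, as defined by \cite{bhn}, are at least $\kappa$. It also holds with $\ell=k$, for every $k$, if $p$ rows of $G$ form a matrix $G_0$ with $\delta'G_0\delta\ge\kappa\|\delta\|_2^2$. In that case $G_0$ and $G_0^{-1}$ may both be dense.

Next, define
\[
\cG=\{\gamma\in\R^q:|\gamma|_\ell\le B\},\qquad
\epsilon_j=\min_{\gamma\in\cG}\|G'\gamma-e_j\|_\infty,\qquad
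\bar\epsilon=\frac{4K^2}{\kappa\sqrt k}.
\]
For $0\le\epsilon\le\bar\epsilon$, let $\cP=\cP(s_0,k,\ell,\epsilon)$ be the set of distributions that satisfy (\ref{model}), Assumptions \ref{a1} and \ref{a2}, and $\epsilon_j\le\epsilon$. Lemma \ref{l:geom} shows that $\epsilon_j\le\bar\epsilon$ always holds. Thus \emph{the choice $\epsilon=\bar\epsilon$ imposes nothing on the orthogonalized instrument}, whereas $\epsilon=0$ says that an exact one lies in $\cG$.

We first estimate a relevant instrument for each direction. Set
\[
\tau=\sqrt{N/\ln\bar q},\qquad \rho=\sqrt{\ell\ln\bar q/N},\qquad L=\rho^{-1/2},
\]
and for $v\in\R^p$ let
\[
\hat g(v)=\frac1N\sum_{i\in I_0}T_\tau(Z_i)\,T_L\big(v'T_\tau(X_i)\big),\qquad
\hat a(v)\in\argmax_{a\in\cA}a'\hat g(v).
\]
So $\hat a(v)$ keeps the $\ell$ entries of $\hat g(v)$ that are largest in absolute value and rescales them. By Lemma \ref{l:unif}, the event
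\[
\cE=\Big\{\hat a(v)'Gv\ge\max_{a\in\cA}a'Gv-\kappa/4\ \text{ for all $v$ with }|v|_k\le1\Big\}
\]
has probability at least $1-C\sqrt\rho$.

For each $S\subseteq\{1,\dots,p\}$ of size $\min(2s_0,p)$, take a $1/n$-net $\mathcal N_S$ of the unit vectors supported on $S$, with at most $(3n)^{2s_0}$ points. Let $M$ be the smallest odd integer above $56s_0\ln\bar p$. The first step estimator is
\begin{equation}\label{first}
\hat\beta\in\argmin_{\|b\|_0\le s_0}Q(b),\qquad
Q(b)=\max_S\max_{v\in\mathcal N_S}\big|\med_{I_1,M}[\hat a(v)'Z(Y-X'b)]\big| ,
\end{equation}
with $\hat\beta=0$ if there is no minimizer.

\begin{thm}\label{t:first}
Let Assumptions \ref{a1} and \ref{a2} hold and $\rho\le c$. With probability at least $1-C\sqrt\rho$,
\[
\|\hat\beta-\beta_0\|_2\le C\sqrt{s_0\ln\bar p/N},\qquad
\|\hat\beta-\beta_0\|_1\le Cs_0\sqrt{\ln\bar p/N}.
\]
\end{thm}

These rates involve neither $\ell$ nor $q$, and $\beta_0$ may be arbitrarily large. The estimator (\ref{first}) requires an exhaustive search. Section \ref{s:tune} gives an alternative that does not.

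\section{Desparsification}\label{s:desp}

\subsection{The desparsified estimator}
Given $\hat\gamma\in\R^q$ computed without using $J$, put $w_i=Z_i'\hat\gamma$, $\hat u_i=Y_i-X_i'\hat\beta$ and
\[
\hat b_j=\hat\beta_j+\frac1{|J|}\sum_{i\in J}w_i\hat u_i,\qquad
\hat\sigma_j^2=\frac1{|J|}\sum_{i\in J}w_i^2\hat u_i^2 .
\]
With $\delta=\beta_0-\hat\beta$ one has
\begin{equation}\label{dec}
\hat b_j-\beta_{0j}=\frac1{|J|}\sum_{i\in J}w_iu_i
+\frac1{|J|}\sum_{i\in J}(w_iX_i'\delta-\hat\gamma'G\delta)
+(G'\hat\gamma-e_j)'\delta .
\end{equation}
The two averages are centered. We therefore need $\|G'\hat\gamma-e_j\|_\infty$ to be small for the population matrix $G$. We do not need $\hat\gamma$ to be close to any particular vector.

\subsection{Constructing $\hat\gamma$}
Our tool is the following exponential weights algorithm $\EW(\mathcal C,R,\sigma)$. Here $\mathcal C\subset\R^m$ is a compact convex subset of $\{\|x\|_1\le R\}$ that contains $0$, and $\sigma>0$. For a probability vector $\pi\in\R^{2m}$, let $x(\pi)=R(\pi_l-\pi_{m+l})_{l\le m}$. The algorithm starts from the uniform vector $\pi_1$. In round $i$ it plays $x_i=x(\pi_i)$, receives $g_i\in\R^m$, puts $h_i=(g_i',-g_i')'/(\sigma\tau)$, and updates by
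\[
\tilde\pi_{i+1,l}\propto\pi_{il}\,e^{T_1(h_{il})},\qquad
\pi_{i+1}=\argmin_{\pi:\,x(\pi)\in\mathcal C}\KL(\pi,\tilde\pi_{i+1}),
\]
where $\KL(\pi,\tilde\pi)=\sum_l\pi_l\ln(\pi_l/\tilde\pi_l)$.

Choose a tolerance $\mu>0$ and define the set of \emph{diffuse} directions
\[
\Lambda=\{\lambda\in\R^p:\|\lambda\|_1\le1,\ \|\lambda\|_2\le\theta\},\qquad
\theta=\bar\epsilon+\mu/\sqrt\rho .
\]

\textbf{First pass.} Go through $i\in I_2$. Let $\EW(\Lambda,1,1)$ play $\lambda_i$ and let $\EW(\cG,B\sqrt\ell,\theta)$ play $\gamma_i$. They then receive, respectively,
\[
e_j-X_iZ_i'\gamma_i\qquad\text{and}\qquad
Z_i\big\{X_i'\lambda_i-2\mu\,\hat u_iT_L(\hat u_iZ_i'\gamma_i)\big\}.
\]
Set $\tilde\gamma=N^{-1}\sum_{i\in I_2}\gamma_i$.

\textbf{Second pass.} Go through $i\in I_3$. Let $\EW(\{\lambda:\|\lambda\|_1\le1\},1,1)$ play $\lambda_i$ and receive $e_j-X_iZ_i'\gamma_i$, where
\[
\gamma_i=\begin{cases}\tilde\gamma&\text{if }\|\lambda_i\|_2\le\theta,\\
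\tilde\gamma+\rho^{1/4}\,\hat a(\lambda_i/\|\lambda_i\|_2)&\text{otherwise.}\end{cases}
\]
Set $\hat\gamma=N^{-1}\sum_{i\in I_3}\gamma_i$.

In a diffuse direction $X'\lambda$ is small, so the first pass learns with little noise. In any other direction there is a strong instrument, and the second pass uses a small multiple of it to offset what the first pass has left.

\begin{thm}\label{t:inst}
Let Assumptions \ref{a1} and \ref{a2} hold, $\rho\le c$ and $\mu\ge\epsilon_j+\rho/\sqrt k$. Condition on the data outside $I_2\cup I_3$ and suppose that $\cE$ occurs. Let $\hat u$ be any fixed function of $(Y,X,Z)$ with $\|\hat u\|_{L_4}\le2K$, and let $\hat u_i$ be its value at observation $i$. With probability at least $1-6\bar q^{-2}$:

(i) $|\hat\gamma|_\ell\le B+1$ and $\|G'\hat\gamma-e_j\|_\infty\le C\mu$.

(ii) With $\nu=\min\{1/2,\,4r/(4+r)-2\}>0$, for all $\gamma\in\cG$,
\[
V(\hat\gamma)\le V(\gamma)+\frac{\|G'\gamma-e_j\|_\infty+C\rho/\sqrt k}{\mu}
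+C\big(\rho^{\nu/2}+\|\hat u-u\|_{L_4}\big).
\]
\end{thm}

The usual way to bound the error in (i) multiplies $\|\hat\gamma\|_1$ by the largest entrywise error in an estimate of $G$. This gives order $\rho$. Theorem \ref{t:inst} replaces $\rho$ by $\rho/\sqrt k$.

\section{Testing and uniformly valid confidence intervals}\label{s:inf}

Define
\[
\Delta_n=s_0\sqrt{\frac{\ln\bar p}{n}}\left(\epsilon+\sqrt{\frac{\ell\ln\bar q}{kn}}\right),\qquad
V^*=\min\{V(\gamma):\gamma\in\cG,\ \|G'\gamma-e_j\|_\infty\le\epsilon\}.
\]
On $\cP$ one has $V^*\le C$.

\begin{assum}\label{a3}
(i) $\ell\ln\bar q/n\to0$. (ii) $\sqrt n\,\Delta_n\to0$.
\end{assum}

Under Assumption \ref{a3} we use the tuning
\begin{equation}\label{tuning}
\omega_n=\sqrt n\,\Delta_n+\sqrt{\ell\ln\bar q/n},\qquad
N=\lceil n\omega_n^{1/2}\rceil,\qquad
\mu=\omega_n^{-1/4}(\epsilon+\rho/\sqrt k).
\end{equation}

\begin{thm}\label{t:main}
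Under Assumption \ref{a3} and (\ref{tuning}),

(i) $\displaystyle\sup_{P\in\cP}\sup_{t\in\R}\Big|P\Big(\frac{\sqrt n(\hat b_j-\beta_{0j})}{\hat\sigma_j}\le t\Big)-\Phi(t)\Big|\to0$.

(ii) $\sup_{P\in\cP}P(\hat\sigma_j^2>V^*+x)\to0$ for every $x>0$.
\end{thm}

Hence the intervals $\hat b_j\pm z_{1-\alpha/2}\hat\sigma_j/\sqrt n$ have asymptotic coverage $1-\alpha$ and length $O_p(n^{-1/2})$, uniformly over $\cP$.

Part (ii) concerns efficiency. Suppose that the optimal GMM combination $\Omega^{-1}G(G'\Omega^{-1}G)^{-1}e_j$ exists and lies in $\cG$. Then $V^*\le e_j'(G'\Omega^{-1}G)^{-1}e_j$, so $\hat b_j$ is asymptotically at least as precise as optimally weighted GMM. No estimate of $\Omega^{-1}$ is needed.

The next result holds for every $s_0\le k/2$, without Assumption \ref{a3}.

\begin{thm}\label{t:up}
Let $\alpha\in(0,1)$, $N=\lfloor n/7\rfloor$ and $\mu=\epsilon+\rho/\sqrt k$. There are constants $c_\alpha,C_\alpha>0$ such that, if $\ell\ln\bar q\le c_\alpha n$,
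\[
\sup_{P\in\cP}P\big(|\hat b_j-\beta_{0j}|>C_\alpha(n^{-1/2}+\Delta_n)\big)\le\alpha .
\]
\end{thm}

\subsection{Sharpness}
We say that \emph{Gaussian root-$n$ inference is possible} over a class if some statistics $\hat b_j$ and $\hat\sigma_j\ge0$ satisfy the conclusion of Theorem \ref{t:main}(i) over that class, and $\sup_PP(\hat\sigma_j>\bar\sigma)\to0$ for some constant $\bar\sigma$.

\begin{thm}\label{t:low}
Fix $\eta>0$, and let $q\ge p\ge n$, $K\ge3\sqrt r$ and $\kappa\le1/4$. For (i) and (ii), suppose that $\ell\ln q\le n$, that $p\ge s_0^{2+\eta}$, and that
\[
\text{(a) }\ \epsilon\ge\sqrt{\ell\ln q/(kn)}\qquad\text{or}\qquad
\text{(b) }\ q\ge\max(2p,\ell^{2+\eta}).
\]

(i) Let $\alpha<1/2$. For large $n$, every interval with coverage at least $1-\alpha$ over $\cP$ has maximal expected length at least $c_{\alpha,\eta}(n^{-1/2}+\Delta_n)$.

(ii) If Gaussian root-$n$ inference is possible over $\cP$, then $\sqrt n\,\Delta_n\to0$.

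(iii) If instead $\ell\ln q\ge C_\eta n$ and (b) holds, no estimator of $\beta_{0j}$ is uniformly consistent over $\cP$. This remains true if all singular values of $G$ are required to lie in $[1/3,1]$.
\end{thm}

Condition (a) is automatic when $\epsilon=\bar\epsilon$. For that class, and under the remaining conditions of Theorem \ref{t:low}(ii) and Assumption \ref{a3}(i), inference is possible exactly when $s_0^2\ln p=o(k)$. Thus relevance of order $k=2s_0$ suffices for estimation but not for inference. Part (iii) is a sparse analogue of the impossibility result for many weak instruments in \cite{ms}.

The threshold is simplest when relevance holds at all orders. Let $d\ge1$ be an integer, possibly growing with $n$, and let $k_n=\lfloor n/(d\ln\bar q)\rfloor\ge2s_0$. Let $\mathcal Q$ consist of the distributions that satisfy (\ref{model}) and, for every $k\le k_n$, the inequalities in Assumptions \ref{a1} and \ref{a2} with $\ell=dk$.

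\begin{cor}\label{cor}
Gaussian root-$n$ inference is possible over $\mathcal Q$ if
\[
s_0\sqrt{d\ln\bar p\ln\bar q}=o(\sqrt n).
\]
If $q\ge p\ge n^{1+\eta}$ for some $\eta>0$, $K\ge3\sqrt r$ and $\kappa\le1/4$, this condition is also necessary.
\end{cor}

\subsection{Earlier settings as special cases}

1. \cite{ck} use $W_d=\mathrm{diag}(1/\Omega_{ll})$, $\Sigma=G'W_dG/q$ and $\Gamma=\Sigma^{-1}$. They assume that $\sigma_*^2=\min_l\Omega_{ll}$ and $\Eigmin(\Sigma)$ are bounded away from zero. This is more restrictive than it appears. Each of the $p$ singular values of $G$ is at least $\sigma_*\sqrt{q\Eigmin(\Sigma)}$. Their sum is at most $E\|Z\|_2\|X\|_2\le K^2\sqrt{pq}$ when the entries of $X$ and $Z$ have second moments at most $K^2$. Hence
\[
p\,\Eigmin(\Sigma)\le K^4/\sigma_*^2 ,
\]
and the assumptions of their Theorem 2 force $p$ to be bounded. Even without the eigenvalue bound one has $m_\Gamma\ge1/\Eigmin(\Sigma)$, so their Assumption 4(iv) forces $p=o(n^{1/4})$.

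For bounded $p$, take $s_0=p$ and $k=\ell=2p$. Their moment conditions give Assumption \ref{a1}(i). Assumption \ref{a2} follows from $\|G\delta\|_\infty^2\ge\sigma_*^2\delta'\Sigma\delta$. The vector $\gamma=W_dG\Gamma e_j/q$ satisfies $G'\gamma=e_j$ and $\|\gamma\|_1^2\le q\|\gamma\|_2^2\le\Gamma_{jj}/\sigma_*^2$, and $V(\gamma)$ is their asymptotic variance. With Assumption \ref{a1}(ii) in place of their lower bound on the variance, Theorem \ref{t:main} therefore covers their setting with $\epsilon=0$, and gives a variance that is no larger.

2. \cite{bhn} verify their identification condition through sparse singular values, which corresponds to $\ell=k$. A sparse orthogonalized instrument of bounded norm gives $\epsilon=0$. Theorem \ref{t:main} lets it have $k=o(n/\ln\bar q)$ non-zero entries, and drops the assumption once $s_0^2\ln\bar p=o(k)$. Unlike us, they also treat non-identically distributed data, pivotal tuning and simultaneous bands.

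3. Let $X=\Pi'Z+v$ with $EZv'=0$ and $d$-sparse columns of $\Pi$, as in \cite{glt}. Suppose that $\Eigmin(EZZ')$ and $\Eigmin(\Pi'\Pi)$ are bounded away from zero. Then $a=\Pi\delta/\|\Pi\delta\|_2$ verifies Assumption \ref{a2} with $\ell=dk$. Under Assumption \ref{a1}, Corollary \ref{cor} applies with no sparsity of any inverse.

4. Let $Z=X$ and $\Eigmin(EXX')\ge\kappa$. Under Assumption \ref{a1}, Corollary \ref{cor} gives inference on a linear projection coefficient when $s_0\ln\bar p=o(\sqrt n)$. It requires neither $E[u|X]=0$ nor a sparse precision matrix.

\section{Tuning parameter choice and computation}\label{s:tune}

The procedure takes $K,\kappa,B,s_0,k,\ell$ and $\epsilon$ as inputs, and $\epsilon=\bar\epsilon$ is always admissible. Given $\hat\beta$, it consists of $O(N)$ sorts and convex programs.

When $s_0^2=o(k)$, as in Corollary \ref{cor}, the search in (\ref{first}) can be replaced by the following steps.
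\begin{enumerate}
\item For each $l\le p$, run the two passes on $I_4$ and $I_5$ with $e_l$ in place of $e_j$, $\hat u\equiv0$ and $\mu=2\bar\epsilon$. Let $\hat\Gamma$ be the $p\times q$ matrix whose rows are the outputs.
\item Let $\bar t=\lceil\sqrt N\rceil$. Take disjoint sets $J_1,\dots,J_{\bar t}\subset I_1$ with $|J_t|=\lfloor N(1/\bar t+2^{t-\bar t-1})/2\rfloor$. Let $M'$ be the smallest odd integer above $24\ln\bar p$.
\item Set $b_0=0$. For $t=1,\dots,\bar t$, compute
$y_t=b_{t-1}+\med_{J_t,M'}[\hat\Gamma Z(Y-X'b_{t-1})]$.
Obtain $b_t$ by keeping the $s_0$ entries of $y_t$ that are largest in absolute value.
\end{enumerate}

\begin{prop}\label{p:fast}
Let Assumptions \ref{a1} and \ref{a2} hold, $\rho\le c$, $s_0^2\le ck$, $s_0\ln\bar p\le c\sqrt N$ and $\|\beta_0\|_\infty\le e^{\sqrt N}$. With probability at least $1-C\sqrt\rho$,
\[
\|b_{\bar t}-\beta_0\|_\infty\le C\sqrt{\ln\bar p/N}.
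\]
If $s_0^2=o(k)$, Theorem \ref{t:main} holds with $\hat\beta=b_{\bar t}$ over the distributions in $\cP$ with $\|\beta_0\|_\infty\le e^{\sqrt N}$.
\end{prop}

\section{Conclusion}
With sufficiently relevant instruments, and $\ln q$ comparable to $\ln p$, inference under endogeneity requires the same sparsity as in the exogenous Gaussian regression. With less relevance the cost is $\Delta_n$, and no method avoids it. We have not determined the minimax length outside the dimension ranges of Theorem \ref{t:low}, nor its dependence on $\kappa$ as $\kappa\to0$. Our tuning is theoretical, and we have not studied data-driven choices or finite sample performance.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Appendix}

The first part contains three auxiliary lemmas. We then prove the upper bounds, and finally the lower bounds.

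\subsection*{A.1 Auxiliary lemmas}

\begin{lemma}\label{l:geom}
Under Assumptions \ref{a1} and \ref{a2}, for all $v\in\R^p$ and $\gamma\in\R^q$:

(i) $\|X'v\|_{L_4}\le2K|v|_k$ and $\|Z'\gamma\|_{L_4}\le2K|\gamma|_\ell$.

(ii) $\max_{a\in\cA}a'Gv\ge\kappa(\|v\|_2-\bar\epsilon\|v\|_1/2)$.

(iii) $\epsilon_l\le\bar\epsilon/2$ for every $l\le p$.
\end{lemma}

\begin{proof}
Write $v=v^0+v^1+\cdots$, where $v^0$ holds the $k$ largest entries in absolute value, $v^1$ the next $k$, and so on. Since $\|v^t\|_2\le\|v^{t-1}\|_1/\sqrt k$, we have $\sum_{t\ge1}\|v^t\|_2\le\|v\|_1/\sqrt k$. The triangle inequality gives (i) for $X$, and the argument for $Z$ is the same.

Take $a\in\cA$ with $a'Gv^0\ge\kappa\|v^0\|_2$. As $|a'Gv^t|\le K^2\|v^t\|_2$, we get
$a'Gv\ge\kappa\|v\|_2-(\kappa+K^2)\|v\|_1/\sqrt k$. This implies (ii).

If $\|v\|_1\le1$, then $\gamma=a/\kappa\in\cG$ satisfies $v'(e_l-G'\gamma)\le\bar\epsilon/2$. By the minimax theorem, $\epsilon_l=\max_{\|v\|_1\le1}\min_{\gamma\in\cG}v'(e_l-G'\gamma)$, which proves (iii).
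\end{proof}

The next two lemmas use the inequality
\begin{equation}\label{exp}
e^{T_1(x)}\le1+x+x^2,\qquad x\in\R .
\end{equation}
It is standard for $|x|\le1$. The right side exceeds $3$ for $x>1$ and exceeds $1$ for $x<-1$.

\begin{lemma}\label{l:unif}
Under Assumption \ref{a1}, if $\rho\le1$ then $P(\cE)\ge1-C\sqrt\rho$.
\end{lemma}

\begin{proof}
Suprema are over $a\in\cA$ and $|v|_k\le1$. The event $\cE$ occurs if $\sup|a'\hat g(v)-a'Gv|\le\kappa/8$. By Markov's inequality it suffices to show that this supremum has mean at most $C\sqrt\rho$.

Put $z=a'Z$, $\tilde z=a'T_\tau(Z)$, $x=v'X$ and $\tilde x=v'T_\tau(X)$. Since $|y-T_\tau(y)|\le y^2/\tau$ and $\|a\|_1,\|v\|_1\le\sqrt\ell$,
\begin{equation}\label{clip}
E|z-\tilde z|\le K^2\rho,\qquad E|x-\tilde x|\le K^2\rho .
\end{equation}

Let $E_N$ be the average over $I_0$, let $\xi_i$ be independent random signs, and put $\mathcal R(f)=E\sup|E_N\xi f|$. We use the symmetrization inequality $E\sup|(E_N-E)f|\le2\mathcal R(f)$. We also use the contraction inequality $\mathcal R(\varphi\circ f)\le2A\mathcal R(f)$ for $A$-Lipschitz $\varphi$ with $\varphi(0)=0$ \citep[Theorem 4.12]{ledtal}.

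By (\ref{exp}), $E\exp(\pm\xi T_\tau(Z_l)/\tau)\le\exp(K^2/\tau^2)$ for each entry $Z_l$ of $Z$. Jensen's inequality gives
\[
E\|E_N\xi T_\tau(Z)\|_\infty\le\frac\tau N\Big(\ln2q+\frac{NK^2}{\tau^2}\Big)\le\frac C\tau .
\]
Hence $\mathcal R(\tilde z)\le C\rho$, and likewise $\mathcal R(\tilde x)\le C\rho$. Now $4y_1y_2=(y_1+y_2)^2-(y_1-y_2)^2$, and the square is $4L$-Lipschitz on $[-2L,2L]$. Therefore
\begin{equation}\label{fluct}
E\sup|(E_N-E)T_L(\tilde z)T_L(\tilde x)|\le CL\rho,\qquad
E\sup|(E_N-E)(|\tilde z|-L)_+|\le C\rho .
\end{equation}
By (\ref{clip}) and Lemma \ref{l:geom}(i), the corresponding means satisfy
\begin{align*}
|ET_L(\tilde z)T_L(\tilde x)-Ezx|&\le2LK^2\rho+E(z^4+x^4)/L^2\le C(L\rho+L^{-2}),\\
E(|\tilde z|-L)_+&\le K^2\rho+K^4/L^3 .
\end{align*}
Finally, $a'\hat g(v)=E_N\tilde zT_L(\tilde x)$ differs from $E_NT_L(\tilde z)T_L(\tilde x)$ by at most $LE_N(|\tilde z|-L)_+$. Together with (\ref{fluct}), this bounds the mean of the supremum by $C(L\rho+L^{-2})\le C\sqrt\rho$.
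\end{proof}

\begin{lemma}\label{l:ew}
Run $\EW(\mathcal C,R,\sigma)$ for $N$ rounds in dimension $m\le\bar q$. Let $(g_i)$ be adapted to a filtration, let $E_{i-1}$ denote expectation given the past, and suppose that $E_{i-1}g_{il}^2\le A\sigma^2$ for all $i,l$. With probability at least $1-2\bar q^{-2}$,
\[
\max_{x\in\mathcal C}\frac1N\sum_{i=1}^N(x-x_i)'E_{i-1}g_i\le(8+2A)\frac{R\sigma}{\tau}.
\]
\end{lemma}

\begin{proof}
Every $x\in\mathcal C$ equals $x(\pi)$ for some probability vector $\pi$. Put $W_i=\sum_l\pi_{il}e^{T_1(h_{il})}$. The Pythagorean inequality for Kullback--Leibler projections on convex sets gives
\[
\KL(\pi,\pi_{i+1})\le\KL(\pi,\tilde\pi_{i+1})=\KL(\pi,\pi_i)-\pi'T_1(h_i)+\ln W_i .
\]
Summing over $i$ yields $\sum_i\pi'T_1(h_i)\le\ln2m+\sum_i\ln W_i$.

Let $\bar h_i=E_{i-1}h_i$. By (\ref{exp}),
\[
E_{i-1}W_i\le\exp(\pi_i'\bar h_i+A/\tau^2),\qquad
E_{i-1}e^{-T_1(h_{il})}\le\exp(-\bar h_{il}+A/\tau^2).
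\]
Apply Markov's inequality to the $2m+1$ resulting supermartingales, and recall that $N/\tau^2=\ln\bar q$. With probability at least $1-2\bar q^{-2}$,
\begin{align*}
\textstyle\sum_i\ln W_i&\le\textstyle\sum_i\pi_i'\bar h_i+(A+2)\ln\bar q,\\
\textstyle\sum_i\bar h_{il}&\le\textstyle\sum_iT_1(h_{il})+(A+2)\ln\bar q+\ln2m\quad\text{for all }l .
\end{align*}
On this event $\sum_i(\pi-\pi_i)'\bar h_i\le(8+2A)\ln\bar q$ for all $\pi$ with $x(\pi)\in\mathcal C$. Multiply by $R\sigma\tau/N$.
\end{proof}

We also use the following consequence of Hoeffding's inequality.
\begin{quote}
(H) If each of $M$ independent blocks is good with probability at least $3/4$, then more than half are good with probability at least $1-e^{-M/8}$.
\end{quote}

\subsection*{A.2 Proof of Theorem \ref{t:first}}
Condition on $I_0$ and suppose that $\cE$ occurs. Note that $M/N\le C\rho^2$. Fix $S$ and $v\in\mathcal N_S$, and put $w=Z'\hat a(v)$. Since $v$ is a $k$-sparse unit vector, $EwX'v\ge3\kappa/4$. Writing bars for block averages, call a block good for $(S,v)$ if
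\[
|\overline{wu}|\le5K^2\sqrt{M/N},\qquad \overline{wX'v}\ge\kappa/2,\qquad \|\overline{wX_S}\|_2\le n\kappa/4 .
\]
The first two averages have variance at most $2K^4M/N$, and $E\|\overline{wX_S}\|_2^2\le2s_0K^4$. For $\rho\le c$, each condition therefore fails with probability at most $1/12$. There are at most $\bar p^{6s_0}$ pairs $(S,v)$. By (H), with probability at least $1-1/\bar p$, every pair has a majority of good blocks.

On this event $Q(\beta_0)\le5K^2\sqrt{M/N}$. Let $b\ne\beta_0$ be $s_0$-sparse and $\delta=\beta_0-b$. Choose $S$ containing the support of $\delta$, and $v\in\mathcal N_S$ within $1/n$ of $\delta/\|\delta\|_2$. On good blocks $\overline{wX'\delta}\ge\kappa\|\delta\|_2/4$. Hence
\[
Q(b)\ge\kappa\|b-\beta_0\|_2/4-5K^2\sqrt{M/N}.
\]
As $Q$ is continuous, a minimizer exists, and $\|\hat\beta-\beta_0\|_2\le40K^2\kappa^{-1}\sqrt{M/N}$. The $\ell_1$ bound follows because $\hat\beta-\beta_0$ is $2s_0$-sparse. Lemma \ref{l:unif} and $1/\bar p\le\sqrt\rho$ give the stated probability. \qed

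\subsection*{A.3 Proof of Theorem \ref{t:inst}}
The definition of $\theta$ and the inequalities $k\le\ell$ and $\mu\ge\rho/\sqrt k$ give
\begin{equation}\label{theta}
\theta\ge k^{-1/2},\qquad \mu L\le\theta,\qquad
1/\tau\le\rho\theta\le C\rho/\sqrt k+\mu\sqrt\rho\le C\mu .
\end{equation}

In both passes $|\gamma_i|_\ell\le B+1$, so $|\hat\gamma|_\ell\le B+1$. By Lemma \ref{l:geom}(i), the entries of $e_j-X_iZ_i'\gamma_i$ have conditional second moments at most $C$. In the first pass $|\lambda_i|_k\le\theta$. The entries of the vector received by the algorithm on $\cG$ thus have conditional $L_2$-norm at most $2K^2\theta+4K^2\mu L\le6K^2\theta$. So Lemma \ref{l:ew} applies to all three algorithms. We work on the event, of probability at least $1-6\bar q^{-2}$, on which its three conclusions hold.

\textbf{Step 1: diffuse directions.} Let $H$ be the convex function with $H(0)=0$ and $H'=2T_L$. Put $V_H(\gamma)=EH(\hat uZ'\gamma)$, so that $0\le V_H\le C$ on $\cG$. The vector received by the algorithm on $\cG$ has conditional mean $G\lambda_i-\mu\nabla V_H(\gamma_i)$. By Lemma \ref{l:ew} and convexity, for all $\gamma\in\cG$,
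\[
\frac1N\sum_{i\in I_2}(\gamma-\gamma_i)'G\lambda_i+\mu V_H(\tilde\gamma)-\mu V_H(\gamma)\le C\rho\theta .
\]
Let $D=\max_{\lambda\in\Lambda}\lambda'(e_j-G'\tilde\gamma)\ge0$. Lemma \ref{l:ew} for the algorithm on $\Lambda$ gives
\[
D\le\frac1N\sum_{i\in I_2}\lambda_i'(e_j-G'\gamma_i)+\frac C\tau .
\]
Adding the two displays and using $\|\lambda_i\|_1\le1$, we obtain
\begin{equation}\label{oracle}
D+\mu V_H(\tilde\gamma)\le\|G'\gamma-e_j\|_\infty+\mu V_H(\gamma)+C\rho\theta\qquad\text{for all }\gamma\in\cG .
\end{equation}
Take for $\gamma$ the minimizer that defines $\epsilon_j$. By (\ref{theta}), $D\le C_1\mu$ for a constant $C_1$.

\textbf{Step 2: all directions.} We claim that $\lambda_i'(e_j-G'\gamma_i)\le D$ for every $i\in I_3$. If $\|\lambda_i\|_2\le\theta$, this is the definition of $D$.

Otherwise let $v=\lambda_i/\|\lambda_i\|_2$. Then $\|v\|_1\le1/\theta\le1/\bar\epsilon\le\sqrt k$. Lemma \ref{l:geom}(ii) and the event $\cE$ give $\hat a(v)'Gv\ge\kappa/4$. Moreover $\theta v\in\Lambda$, so $v'(e_j-G'\tilde\gamma)\le D/\theta\le C_1\sqrt\rho$. Consequently
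\[
v'(e_j-G'\gamma_i)\le C_1\rho^{1/2}-\kappa\rho^{1/4}/4\le0
\]
for $\rho\le c$, which proves the claim. Lemma \ref{l:ew} for the second pass now gives part (i):
\[
\|e_j-G'\hat\gamma\|_\infty\le\frac1N\sum_{i\in I_3}\lambda_i'(e_j-G'\gamma_i)+\frac C\tau\le D+\frac C\tau\le C\mu .
\]

\textbf{Step 3: the variance.} We have $|H(x)-H(y)|\le|x^2-y^2|$ and $0\le x^2-H(x)\le|x|^{2+\nu}/L^\nu$. By H\"older's inequality, $E|uZ'\gamma|^{2+\nu}\le C$ whenever $|\gamma|_\ell\le B+1$. Hence, on $\cG$,
\[
|V_H(\gamma)-V(\gamma)|\le C(\|\hat u-u\|_{L_4}+\rho^{\nu/2}).
\]
Also $|\hat\gamma-\tilde\gamma|_\ell\le\rho^{1/4}$, so $|V(\hat\gamma)-V(\tilde\gamma)|\le C\rho^{1/4}\le C\rho^{\nu/2}$. Drop $D$ in (\ref{oracle}), divide by $\mu$ and use (\ref{theta}). This gives part (ii). \qed

\subsection*{A.4 Proofs of Theorems \ref{t:main} and \ref{t:up}}
Let $\delta=\beta_0-\hat\beta$ and $\hat u=Y-X'\hat\beta$. On the event of Theorem \ref{t:first},
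\[
\|\hat u-u\|_{L_4}=\|X'\delta\|_{L_4}\le C\rho\le K .
\]
So the conclusions of Theorems \ref{t:first} and \ref{t:inst} hold together with probability at least $1-C\sqrt\rho$, for every $P\in\cP$. Condition on the data outside $J$ and suppose that they hold. In (\ref{dec}), the first term has variance $V(\hat\gamma)/|J|\le C/n$. The second is centered with variance at most $C\rho^2/n$. The third satisfies
\begin{equation}\label{bias}
|(G'\hat\gamma-e_j)'\delta|\le C\mu s_0\sqrt{\ln\bar p/N}.
\end{equation}
With the tuning of Theorem \ref{t:up}, the right side is at most $C\Delta_n$. That theorem follows from Chebyshev's inequality.

Now use (\ref{tuning}). Then $|J|/n\to1$, $\sqrt{n/N}\le\omega_n^{-1/4}$ and
\begin{equation}\label{rates}
\rho\le\omega_n^{3/4},\qquad
s_0\sqrt{\ln\bar p}\,(\epsilon+\rho/\sqrt k)\le\omega_n^{3/4},\qquad
\mu s_0\sqrt{\ln\bar p}\le\omega_n^{1/2}.
\end{equation}
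Thus (\ref{bias}) is at most $C\omega_n^{1/4}/\sqrt n$, and the last two terms of (\ref{dec}) are $o_p(n^{-1/2})$.

Since $\mu\to0$, for large $n$ we have $1/2\le\hat\gamma'Ge_j\le K\|Z'\hat\gamma\|_{L_2}$. Assumption \ref{a1}(ii) then gives $V(\hat\gamma)\ge c$. As $E|w_iu_i|^{2+\nu}\le C$, Lyapunov's theorem shows that $\sum_{i\in J}w_iu_i/\sqrt{|J|V(\hat\gamma)}$ is asymptotically standard normal. The same moment bound gives $|J|^{-1}\sum_{i\in J}w_i^2u_i^2-V(\hat\gamma)=o_p(1)$. Furthermore,
\[
\Big|\hat\sigma_j-\Big(\frac1{|J|}\sum_{i\in J}w_i^2u_i^2\Big)^{1/2}\Big|
\le\Big(\frac1{|J|}\sum_{i\in J}w_i^2(X_i'\delta)^2\Big)^{1/2}=O_p(\rho).
\]
Hence $\hat\sigma_j^2-V(\hat\gamma)=o_p(1)$, and (i) follows from Slutsky's lemma. Theorem \ref{t:inst}(ii) at the minimizer defining $V^*$ gives $V(\hat\gamma)\le V^*+C\omega_n^{1/4}+C\rho^{\nu/2}$, which proves (ii). The argument applies along any sequence $P_n\in\cP$, so both statements are uniform. \qed

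\subsection*{A.5 Proof of Proposition \ref{p:fast}}
By Lemma \ref{l:geom}(iii), Theorem \ref{t:inst} applies to each row of $\hat\Gamma$. With probability at least $1-C\sqrt\rho$, all rows therefore have $|\cdot|_\ell$-norm at most $B+1$, and all entries of $\hat\Gamma G-I_p$ are at most $C/\sqrt k$ in absolute value.

Put $x_t=\|b_t-\beta_0\|_\infty$. Given the past, $\hat\Gamma Z(Y-X'b_{t-1})$ has mean $\hat\Gamma G(\beta_0-b_{t-1})$. Its entries have $L_2$-norm at most $C(1+\sqrt{s_0}\,x_{t-1})$. Use Chebyshev's inequality in each block, then (H), then a union bound. With probability at least $1-p\bar t\,\bar p^{-3}$, for all $t$,
\[
\|y_t-\beta_0\|_\infty\le\frac{Cs_0}{\sqrt k}\,x_{t-1}+C(1+\sqrt{s_0}\,x_{t-1})\sqrt{\frac{\ln\bar p}{|J_t|}} .
\]
Since $b_t$ is a best $s_0$-sparse approximation of $y_t$ in the sup-norm, $x_t\le2\|y_t-\beta_0\|_\infty$. Also $|J_t|\ge\max(\sqrt N,N2^{t-\bar t})/8$. If the constant $c$ in the hypotheses is small enough,
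\[
x_t\le x_{t-1}/4+C2^{(\bar t-t)/2}\sqrt{\ln\bar p/N}.
\]
Iterating gives $x_{\bar t}\le4^{-\bar t}e^{\sqrt N}+C\sqrt{\ln\bar p/N}\le C\sqrt{\ln\bar p/N}$.

So $b_{\bar t}$ is $s_0$-sparse, is computed without $I_2$, $I_3$ and $J$, and obeys the bounds of Theorem \ref{t:first}. This is all that Section A.4 uses. Under (\ref{tuning}), the condition $s_0\ln\bar p\le c\sqrt N$ holds for large $n$ by (\ref{rates}). \qed

\subsection*{A.6 Proof of Theorem \ref{t:low}}
Take $j=1$ and $c_0=\eta/\{12(2+\eta)\}$. In this section, subscripts on $X$ and $Z$ denote entries.

Let $S$ be a uniformly random subset of $\{2,\dots,p\}$ of size $s_0$, with indicator vector $1_S$. Independently, let $h=1_{S'}/\sqrt\ell$, where $S'$ is a uniformly random subset of $\{p+1,\dots,q\}$ of size $\ell$. For $\varrho,t\ge0$ and $\phi\in[0,1]$, define the $q\times2$ matrix
\[
U=(\varrho h,\ \phi\varrho h+t1_S).
\]
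If $\varrho=0$ we set $h=0$, and if $t=0$ we set $S=\emptyset$. Let $Q_U$ be the centered Gaussian law of $(Z,F,Y_0)$ in which $Z\sim N(0,I_q)$, $(F,Y_0)'\sim N(0,I_2)$ and $EZ(F,Y_0)=U$.

\begin{lemma}\label{l:mix}
Let $q\ge p\ge n$, $2\varrho^2+t^2s_0\le1/4$, $nt^2\le c_0\ln p$ and $n\varrho^2\le c_0\ell\ln q$. Suppose that $t=0$ or $p\ge s_0^{2+\eta}$, and that $\varrho=0$ or (b) holds. Then:

(i) Under $Q_U$, the variable $u=Y_0-\phi F-t1_S'Z$ is independent of $Z$ and has variance in $[3/4,2]$.

(ii) The total variation distance between the mixture $E_{S,h}Q_U^{\otimes n}$ and $Q_0^{\otimes n}$ tends to zero.
\end{lemma}

\begin{proof}
The squared Frobenius norm of $U$ is at most $1/4$. The vector $(F,Y_0)'-U'Z$ is independent of $Z$ and has covariance $I_2-U'U$. Its inner product with $(-\phi,1)'$ is $u$, which gives (i).

Write the covariance of $Q_U$ as $I+A$, and use tildes for an independent draw of $(S,h)$. Gaussian integration gives
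\[
\int\frac{dQ_U\,dQ_{\tilde U}}{dQ_0}=\det(I-A\tilde A)^{-1/2}=\det(I_2-U'\tilde U)^{-1},
\]
because $A\tilde A$ is block diagonal with blocks $U\tilde U'$ and $U'\tilde U$. The matrix
\[
U'\tilde U=\varrho^2h'\tilde h\,(1,\phi)'(1,\phi)+t^2|S\cap\tilde S|\,(0,1)'(0,1)
\]
is positive semidefinite with trace at most $1/4$. Since $-\ln(1-x)\le2x$ on $[0,1/4]$, the chi-square divergence of the mixture from $Q_0^{\otimes n}$ satisfies
\[
1+\chi^2\le E\exp\big(4n\varrho^2|S'\cap\tilde S'|/\ell\big)\;E\exp\big(2nt^2|S\cap\tilde S|\big).
\]
The mean of a convex function of a hypergeometric variable is at most that for the corresponding binomial variable \citep[Theorem 4]{hoef}. Thus $Ee^{x|S\cap\tilde S|}\le\exp(s_0^2e^x/(p-1))$ for $x\ge0$, and similarly for $S'$. The first factor is therefore either $1$ or at most $\exp(2\ell^2q^{4c_0-1})$. The second is either $1$ or at most $\exp(2s_0^2p^{2c_0-1})$. Both bounds tend to $1$ because $4c_0<\eta/(2+\eta)$.
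\end{proof}

\textbf{Step 1: two families of distributions.} Let $\epsilon'=\min(\epsilon,k^{-1/2})\ge c\epsilon$ and $t_*=\sqrt{c_0\ln p/n}$. Let $\varrho=\sqrt{c_0\ell\ln q/n}$ if (b) holds, and $\varrho=0$ otherwise. Put
\[
b=\varrho+\epsilon'\sqrt k\le2,\qquad \phi_*=t_*s_0/\sqrt k\le1,\qquad
\Delta^*=b\phi_*=t_*s_0(\epsilon'+\varrho/\sqrt k).
\]
In either case $\Delta^*\ge c_\eta\Delta_n$. Also $2\varrho^2+t_*^2s_0\le3c_0\le1/4$. Define
\[
X_1=Z_1,\qquad X_l=Z_l+(bZ_1+F)/\sqrt k\quad(2\le l\le p),\qquad Y=\Delta^*Z_1+Y_0 .
\]
This map does not depend on $S$ or $h$. With $u$ as in Lemma \ref{l:mix}, the model (\ref{model}) holds under $Q_U$ in each of the following two cases:
\begin{align*}
\text{Family 0:}&\quad(t,\phi)=(0,0),&\beta_0&=\Delta^*e_1,&\beta_{01}&=\Delta^*;\\
\text{Family 1:}&\quad(t,\phi)=(t_*,\phi_*),&\beta_0&=t_*1_S,&\beta_{01}&=0 .
\end{align*}

\textbf{Step 2: both families lie in $\cP$.} For $k$-sparse $\delta$ we have $|\sum_{l\ge2}\delta_l|\le\sqrt k\|\delta\|_2$. Hence $\|X'\delta\|_{L_2}\le(1+\sqrt5)\|\delta\|_2$. All variables are Gaussian, so Assumption \ref{a1} follows from Lemma \ref{l:mix}(i) and $K\ge3\sqrt r$.

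Let $y$ be the restriction of $G\delta$ to the support of $\delta$. Then $y_l=\delta_l$ for $l\ge2$. If $\delta_1\ne0$, then $\delta_1=y_1-b\sum_{l\ge2}y_l/\sqrt k$. So $\|\delta\|_2\le3\|y\|_2$, and Assumption \ref{a2} holds with $a=y/\|y\|_2$.

Finally, $e_1-h\in\cG$ and $G'(e_1-h)-e_1=(0,\epsilon',\dots,\epsilon')'$. Thus $\epsilon_1\le\epsilon$.

\textbf{Step 3: parts (i) and (ii).} Let $\bar P_0$ and $\bar P_1$ be the laws of the sample when $(S,h)$ is drawn at random in the two families. By Lemma \ref{l:mix}(ii), their total variation distance tends to zero. Under $\bar P_0$, a valid interval therefore contains both $0$ and $\Delta^*$ with probability at least $1-2\alpha-o(1)$. Its maximal expected length is at least $(1-2\alpha-o(1))\Delta^*$.

For the term $n^{-1/2}$, take $X=(Z_1,\dots,Z_p)'$ and an independent $u\sim N(0,1)$. Compare $\beta_0=0$ with $\beta_0=(1-2\alpha)e_1/\sqrt n$. By Pinsker's inequality the total variation distance is at most $(1-2\alpha)/2$, and the same argument applies. This proves (i).

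For (ii), suppose that Gaussian root-$n$ inference is possible and that $\sqrt n\Delta^*\ge x>0$ along a subsequence. Then $\bar P_0(\hat b_1\le\Delta^*)\to1/2$, while along the subsequence
\[
\bar P_1(\hat b_1\le\Delta^*)\ge\Phi(x/\bar\sigma)-o(1).
\]
This contradicts the vanishing total variation distance.

\textbf{Step 4: part (iii).} Take $C_\eta=1/(9c_0)$, $\varrho=1/3$, $t=0$ and $\phi\in\{0,1\}$. Set $X_1=F$, $X_l=Z_l$ for $2\le l\le p$, and $Y=Y_0$. Then (\ref{model}) holds with $\beta_0=\phi e_1$, and Assumption \ref{a1} holds as before.

The columns of $G$ are the orthogonal vectors $h/3,e_2,\dots,e_p$. So $G'(3h)=e_1$ with $3h\in\cG$. For $k$-sparse $\delta$,
\[
\max_{a\in\cA}a'G\delta\ge\max\big(|\delta_1|/3,\ \|\delta-\delta_1e_1\|_2\big)\ge\|\delta\|_2/\sqrt{10}.
\]
These distributions thus lie in $\cP$. By Lemma \ref{l:mix}(ii), the total variation distance between the mixtures with $\beta_{01}=0$ and $\beta_{01}=1$ tends to zero. This rules out uniform consistency. \qed

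\subsection*{A.7 Proof of Corollary \ref{cor}}
The condition says that $s_0^2\ln\bar p=o(k_n)$. Take $k=\lceil(k_ns_0^2\ln\bar p)^{1/2}\rceil$, $\ell=dk$ and $\epsilon=\bar\epsilon$. Then $k=o(k_n)$ and $s_0^2\ln\bar p=o(k)$, so Assumption \ref{a3} holds. By Lemma \ref{l:geom}(iii), $\mathcal Q\subseteq\cP(s_0,k,\ell,\bar\epsilon)$ for large $n$. Theorem \ref{t:main} gives sufficiency.

For necessity, use Steps 1--3 of Section A.6 with $k=k_n$, $\ell=dk_n$, $\varrho=0$ and $\epsilon'=k_n^{-1/2}$. Replace $s_0$ by $s=\min(s_0,\lfloor\sqrt n\rfloor)$, so that $p\ge s^{2+\eta}$. The vector $a$ in Step 2 has no more non-zero entries than $\delta$, so both families lie in $\mathcal Q$. By Step 3, Gaussian root-$n$ inference requires
\[
s\sqrt{c_0d\ln p\ln q/n}\le\sqrt n\,\Delta^*\to0 .
\]
This forces $s=s_0$ for large $n$ and gives the stated condition. \qed

\end{document}
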